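\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A sharp criterion for flat bands]{A sharp criterion for flat bands in chiral twisted graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least interlayer tunnelling that can produce a flat band in the chiral model of twisted bilayer graphene. For any tunnelling potential $U$, a magic parameter $\alpha$ of multiplicity $m(\alpha)$ satisfies
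\[
|\alpha|^2\|U\|_{L^2}^2\ge \pi^2\, m(\alpha),
\]
where the norm is taken over one moir\'e cell. We classify the cases of equality. In particular, up to a constant factor exactly one potential has the largest possible magic angle for its norm. It is given by Weierstrass functions, it has all the symmetries of the model, and its magic parameters are precisely the odd integers. The inequality and the classification extend to any number of layers.
\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{eq:main}
(D(\alpha)+k)u=0,\qquad
D(\alpha)=\begin{pmatrix}2D_{\bar z}&\alpha U(z)\\ \alpha U(-z)&2D_{\bar z}\end{pmatrix},\qquad D_{\bar z}=-i\partial_{\bar z},
\end{equation}
describes the states of zero energy and quasi-momentum $k\in\C$ in the chiral limit \cite{SGG,TKV} of the Bistritzer--MacDonald model \cite{BM} of twisted bilayer graphene. The potential $U$ models tunnelling between the two sheets, and $1/\alpha$ is proportional to the twisting angle. We use the conventions of the survey \cite{Z}. Put
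\[
\omega=e^{2\pi i/3},\qquad \Lambda=\Z+\omega\Z,\qquad K=\tfrac{4\pi}3,\qquad \chi(\gamma)=e^{iK\operatorname{Re}\gamma}\quad(\gamma\in\Lambda),
\]
so that $\chi^3=1$. The potential satisfies
\begin{equation}\label{eq:symU}
U(z+\gamma)=\chi(\gamma)U(z),\qquad U(\omega z)=\omega U(z),
\end{equation}
and in the physical model also
\begin{equation}\label{eq:mirror}
\overline{U(\bar z)}=-U(-z).
\end{equation}
Solutions are subject to $u(z+\gamma)=\diag(\overline{\chi(\gamma)},\chi(\gamma))\,u(z)$. A parameter $\alpha\in\C$ is called \emph{magic} if its \emph{multiplicity}
\[
m(\alpha)=\min_{k\in\C}\dim\ker (D(\alpha)+k)
\]
is positive, that is, if the Hamiltonian has a perfectly flat band.

Tarnopolsky--Kruchkov--Vishwanath \cite{TKV} discovered these flat bands for the potential
\[
U_{\rm BM}(z)=-iK\sum_{\ell=0}^2\omega^\ell e^{iK\operatorname{Re}(\bar\omega^\ell z)},
\]
whose first magic parameter is $\alpha_1\approx0.586$. Its existence was proved by Watson--Luskin \cite{WL}. Becker--Embree--Wittsten--Zworski \cite{BEWZ} identified the reciprocals of the magic parameters with the eigenvalues of a compact, non-self-adjoint operator. This led to trace formulas \cite{BHZ1,Zeng} and to results on multiplicities \cite{BHZ2}. Iugov--Nekrasov \cite{IN} related flat bands to unstable holomorphic bundles and to the Yang--Mills flow.

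The magic parameters depend strongly on the shape of $U$, and it is natural to ask which shape is best. \emph{How weak can the tunnelling be and still flatten a band?} Equivalently, how large can a magic angle be for a given mean square of the tunnelling? The off-diagonal part of $D(\alpha)$ is a non-abelian vector potential \cite{SGG}, so its $L^2$-norm is conformally invariant. For zero modes of a magnetic potential in odd dimensions $n\ge3$, the corresponding problem for the $L^n$-norm was solved by Frank--Loss \cite{FL}. For flat bands, the spectral characterization of \cite{BEWZ} gives $|\alpha|\,\|U\|_{L^\infty}\ge K$, and an estimate of the first magic angle from the chiral anomaly was proposed in \cite{PG1}. As far as we know, neither the sharp threshold nor an optimal potential has been found before.

We find both. For a meromorphic function $f$ on $\C$ put
\begin{equation}\label{eq:Uf}
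U_f=\frac{2\,\overline{f'}}{1+|f|^4},\qquad V_f=U_f\begin{pmatrix}0&1\\ f^2&0\end{pmatrix}.
\end{equation}
Let $\sigma$ be the Weierstrass sigma function of $\Lambda$, let $z_S=i/\sqrt3$ be the stacking point, and define
\begin{equation}\label{eq:fstar}
f_*(z)=e^{iKz}\,\frac{\sigma(z_S+z)}{\sigma(z_S-z)},\qquad U_*=U_{f_*}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $U\in L^p_{\rm loc}(\C)$, $p>2$, satisfy \eqref{eq:symU}, and let $\alpha\in\C$ be magic. Then
\begin{equation}\label{eq:ineq}
|\alpha|^2\int_{\C/\Lambda}|U|^2\ \ge\ \pi^2\,m(\alpha).
\end{equation}
Equality holds if and only if $\alpha U=U_f$ for a non-constant meromorphic function $f$ with
\begin{equation}\label{eq:symf}
f(z+\gamma)=\overline{\chi(\gamma)}f(z),\qquad f(\omega z)=f(z),\qquad f(z)f(-z)=1 .
\end{equation}
In that case $m(\alpha)$ is the number of poles of $f$ modulo $\Lambda$, counted with order. In particular
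\[
|\alpha|\,\|U\|_{L^2(\C/\Lambda)}\ge\pi,\quad\text{with equality if and only if }\ \alpha U=\pm U_* .
\]
\end{theorem}

The potential $U_*$ is real analytic and also satisfies \eqref{eq:mirror}. Suitable powers of $f_*$ give equality in \eqref{eq:ineq}, again with \eqref{eq:mirror}, for every multiplicity not divisible by $3$. Multiples of $3$ do not occur in the physical model \cite{BHZ2,IN}.

Since $\|U_{\rm BM}\|_{L^2}^2=8\pi^2/\sqrt3$, we have $\alpha_1\|U_{\rm BM}\|_{L^2}\approx1.26\,\pi$. So reshaping $U_{\rm BM}$ at fixed mean square can raise the first magic angle by about $26$ percent, and by no more.

The optimal model can be solved at every coupling.

\begin{theorem}\label{thm:solve}
The set of all complex magic parameters of $U_*$ is $2\Z+1$, and each has multiplicity one.
\end{theorem}

For $U_{\rm BM}$ the real magic parameters are observed to be asymptotically equally spaced \cite{TKV}. For $U_*$ the spacing is exact. Theorem \ref{thm:solve} says nothing about the spacing for $U_{\rm BM}$ itself, which is Problem~1 in \cite{Z}. Exactly solvable flat bands for a different class of non-abelian fields were found by Parhizkar--Galitski \cite{PG2}.

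Our proof starts from the fact that flat bands come from a holomorphic subbundle $F$ of positive degree; compare \cite{IN} and the layer skyrmions of \cite{GWM}. The Chern--Weil formula bounds $\deg F$ by the $L^2$-norm of the potential, but this gives \eqref{eq:ineq} only with $2\pi$ in place of $\pi^2$. The loss occurs because tunnelling is off-diagonal. It turns $F$ less efficiently where $F$ is spread over both layers than where $F$ lies in one of them.

We therefore insert a weight that depends on the layer polarization of $F$. For every $G\in C^1[-1,1]$ we prove
\begin{equation}\label{eq:intro-deg}
\int\sum_{i,j}\frac{G(s_i)-G(t_j)}{s_i-t_j}\,\big(|M_{ij}|^2-|N_{ij}|^2\big)=\frac{G(1)-G(-1)}2\;\pi\deg F .
\end{equation}
Here $M$ and $N$ are the two parts of the second fundamental form of $F$, and $t_j$ and $-s_i$ are the polarizations of $F$ and $F^\perp$. The choice $G=\arctan$ matches the off-diagonal structure exactly. Adapting a weight in an integral identity is the device behind the Dirac eigenvalue estimates of Hijazi \cite{H} and B\"ar \cite{B}. For two layers our argument is also a variant of the Belavin--Polyakov bound \cite{BP}, with a non-round metric on the target sphere.

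Formula \eqref{eq:intro-deg} holds in every rank. It therefore applies to any periodic chiral stack in which only adjacent sheets are coupled, such as those in \cite{KKTV,Y,BHWY}. In such a stack the \emph{tunnelling matrix} $V$ exchanges the odd and the even layers. Let $m(V)$ be the number of flat bands of $2D_{\bar z}+V$; the precise definitions are in Section \ref{sec:setting}.

\begin{theorem}\label{thm:multi}
For any lattice $\Lambda$, any number of layers and any tunnelling matrix $V$,
\begin{equation}\label{eq:multi}
\int_{\C/\Lambda}\tr V^*V\ \ge\ 2\pi^2\,m(V).
\end{equation}
Equality holds if and only if, after constant unitary changes of basis among the odd layers and among the even layers, $V$ is a direct sum of blocks $V_f$, with $f$ non-constant and meromorphic on $\C$, and possibly a zero block.
\end{theorem}

Thus extra layers never lower the total cost of a flat band, and every optimal stack decouples into bilayers and free sheets.

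\medskip
\noindent\emph{Plan of the paper.} Section \ref{sec:setting} expresses the number of flat bands as the degree of a subbundle. In Section \ref{sec:degree} we prove \eqref{eq:intro-deg} and the inequalities. Section \ref{sec:equality} treats equality and completes the proofs of the three theorems. Section \ref{sec:general} contains versions for zero modes in the plane and for other norms, and Section \ref{sec:question} poses a question. The Appendix collects the regularity facts needed for non-smooth potentials.

\section{The flat band equation}\label{sec:setting}

\subsection{Chiral stacks}
We write $\partial=\partial_z$ and $\db=\partial_{\bar z}$, and integrate with respect to Lebesgue measure. For matrices we use $\langle A,B\rangle=\tr AB^*$ and $|A|^2=\langle A,A\rangle$.

Let $\Lambda\subset\C$ be a lattice, $X=\C/\Lambda$, and let $\rho=\rho_+\oplus\rho_-$ be a unitary representation of $\Lambda$ on $\C^{n_+}\oplus\C^{n_-}$. The two summands correspond to the odd and the even layers. Functions with $u(z+\gamma)=\rho(\gamma)u(z)$ are sections of a flat unitary bundle $E=E_+\oplus E_-$ over $X$. Let $J$ be the parallel involution equal to $\pm1$ on $E_\pm$.

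A \emph{tunnelling matrix} is a section $V$ of $\operatorname{End}E$ of class $L^p$, for some $p>2$, with $JVJ=-V$. In other words,
\[
V=\begin{pmatrix}0&V_+\\ V_-&0\end{pmatrix},\qquad V(z+\gamma)=\rho(\gamma)V(z)\rho(\gamma)^{-1}.
\]
We put
\[
D_V=2D_{\bar z}+V=-2i\big(\db+\tfrac i2V\big),\qquad m(V)=\min_{k\in\C}\dim\ker_{H^1(X;E)}(D_V+k).
\]
Equation \eqref{eq:main} is the case
\begin{equation}\label{eq:bilayer}
\rho=\bar\chi\oplus\chi,\qquad V_\pm(z)=\alpha U(\pm z),\qquad\text{in which}\quad \int_X|V|^2=2|\alpha|^2\int_X|U|^2 .
\end{equation}

\subsection{Flat bands and subbundles}
The local solutions of $D_Vu=0$ make $E$ into a holomorphic bundle $\E$ of degree zero; see Lemma \ref{lem:frames}. The kernel of $D_V+k$ is $H^0(\E\otimes L_k)$, where $L_k$ is the trivial line bundle with the operator $\db+\frac i2k$. Every holomorphic line bundle of degree zero is isomorphic to some $L_k$. The next lemma is a standard fact about bundles on elliptic curves, and we include its short proof.

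\begin{lemma}\label{lem:HN}
The number $m(V)$ is the largest degree of a holomorphic subbundle $F\subset\E$, where $F=0$ is allowed.
\end{lemma}

\begin{proof}
For any $F$ and $k$, Riemann--Roch gives $h^0(\E\otimes L_k)\ge h^0(F\otimes L_k)\ge\deg F$. Hence $m(V)\ge\deg F$.

For the converse, let $\mathcal G$ be a bundle with no subbundle of positive degree. We claim that $H^0(\mathcal G\otimes L)=0$ for all but finitely many line bundles $L$ of degree zero. A non-zero map $L^{-1}\to\mathcal G$ has no zeros, since otherwise it would generate a subbundle of positive degree. The quotient $\mathcal G/L^{-1}$ again has no subbundle of positive degree. For $L'\not\cong L$ of degree zero, $H^0(\mathcal G\otimes L')$ injects into $H^0((\mathcal G/L^{-1})\otimes L')$. The claim follows by induction on the rank.

Now let $F$ have maximal degree. A subbundle of degree $d$ of $\E/F$ or of $F^*$ gives a subbundle of $\E$ of degree $\deg F+d$, namely its preimage or its annihilator. So the claim applies to both $\E/F$ and $F^*$. By Riemann--Roch and Serre duality, for generic $L$,
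\[
h^0(\E\otimes L)=h^0(F\otimes L)=\deg F+h^0(F^*\otimes L^{-1})=\deg F.\qedhere
\]
\end{proof}

\section{A family of degree formulas}\label{sec:degree}

In this section $X$ may be any closed Riemann surface, with a flat unitary bundle $E=E_+\oplus E_-$. We regard $V\,d\bar z$ as a $(0,1)$-form and compute in a local coordinate $z$ and a flat frame. All the integrals below are independent of these choices.

Let $F\subset E$ be a subbundle whose orthogonal projection $\Pi$ is of class $W^{1,p}$, $p>2$. Put $\Pi'=1-\Pi$ and
\[
M=\Pi'(\db\Pi)\Pi,\qquad N=\Pi'(\partial\Pi)\Pi .
\]
Both map $F$ to $F^\perp$, and $\db\Pi=M+N^*$, $\partial\Pi=N+M^*$. With respect to $E=F\oplus F^\perp$ write
\[
J=\begin{pmatrix}T&S^*\\ S&-T'\end{pmatrix}.
\]
From $J^2=1$ we get
\begin{equation}\label{eq:J2}
ST=T'S,\qquad SS^*=1-T'^2 .
\end{equation}
At each point choose orthonormal bases $e_j$ of $F$ and $e_i'$ of $F^\perp$ with
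\[
Te_j=t_je_j,\qquad T'e'_i=s_ie'_i,\qquad s_i,t_j\in[-1,1],
\]
and let $M_{ij}$, $N_{ij}$ be the matrix entries in these bases. For $G\in C^1[-1,1]$ we write
\[
G[s,t]=\frac{G(s)-G(t)}{s-t},\qquad G[t,t]=G'(t).
\]
The sums below do not depend on the choice of bases.

\begin{proposition}\label{prop:degree}
For every $G\in C^1[-1,1]$,
\begin{equation}\label{eq:degree}
\int_X\sum_{i,j}G[s_i,t_j]\big(|M_{ij}|^2-|N_{ij}|^2\big)=\frac{G(1)-G(-1)}2\;\pi\deg F .
\end{equation}
\end{proposition}

\begin{proof}
Both sides are linear in $G$ and continuous in the $C^1$-norm. So it suffices to treat $G=1$, $G=t$ and $G=(1-t^2)t^\ell$ with $\ell\ge0$. For these the integrand is a quadratic form in $d\Pi$ whose coefficients are polynomials in $\Pi$. By Lemma \ref{lem:approx} we may therefore assume that $\Pi$ is smooth.

The case $G=1$ is trivial. Let $\nabla$ denote the connections induced on $F$, on $F^\perp$ and on the homomorphisms between them. On $F$ we have
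\[
[\nabla_z,\nabla_{\bar z}]=\Pi[\partial\Pi,\db\Pi]\Pi=M^*M-N^*N .
\]
Hence the case $G=t$ is the Chern--Weil formula $\pi\deg F=\int_X(|M|^2-|N|^2)$; see \cite{Ko}.

Since $J$ is parallel, differentiating $T=\Pi J\Pi$ and $S^*=\Pi J\Pi'$ gives
\begin{align*}
\nabla_zT&=M^*S+S^*N, & \nabla_zS^*&=-TM^*-M^*T',\\
\nabla_{\bar z}T&=N^*S+S^*M, & \nabla_{\bar z}S^*&=-TN^*-N^*T'.
\end{align*}
We also have $\nabla_zM=\Pi'(\partial\db\Pi)\Pi=\nabla_{\bar z}N$. Consider the globally defined one-form
\[
\eta=\tr(T^\ell S^*N)\,dz+\tr(T^\ell S^*M)\,d\bar z .
\]
With sums over $a,b\ge0$, $a+b=\ell-1$, we obtain
\begin{align*}
\partial\tr(T^\ell S^*M)&=\sum\tr\big(T^a(M^*S+S^*N)T^bS^*M\big)\\
&\qquad-\tr\big(T^\ell(TM^*+M^*T')M\big)+\tr(T^\ell S^*\nabla_zM),\\
\db\tr(T^\ell S^*N)&=\sum\tr\big(T^a(N^*S+S^*M)T^bS^*N\big)\\
&\qquad-\tr\big(T^\ell(TN^*+N^*T')N\big)+\tr(T^\ell S^*\nabla_{\bar z}N).
\end{align*}
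In the difference the last terms cancel. So do the terms containing both $M$ and $N$, by cyclicity of the trace and the symmetry $a\leftrightarrow b$. By \eqref{eq:J2}, $ST^bS^*=T'^b(1-T'^2)$. The difference is therefore
\[
\sum_{i,j}\Big((1-s_i^2)\sum_{a+b=\ell-1}t_j^as_i^b-t_j^\ell(s_i+t_j)\Big)\big(|M_{ij}|^2-|N_{ij}|^2\big).
\]
The first bracket equals $G[s_i,t_j]$ for $G=(1-t^2)t^\ell$. Since $\int_Xd\eta=0$ and $G(\pm1)=0$, this proves \eqref{eq:degree}.
\end{proof}

For a section $u$ of $F$ we have $Mu=\Pi'\db u$. Hence a holomorphic subbundle of $\E$ satisfies
\begin{equation}\label{eq:hol}
2iM=\Pi'V\Pi .
\end{equation}
Conversely, if $V$ and $F$ are smooth, then \eqref{eq:hol} says that $D_V$ preserves the sections of $F$, so $F$ is holomorphic.

The off-diagonal form of $V$ enters only through the next lemma. Put
\[
O_{ij}=\tfrac12\big(e_i'e_j^*-Je_i'e_j^*J\big).
\]

\begin{lemma}\label{lem:bessel}
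Assume \eqref{eq:hol}. Then $M_{ij}=0$ whenever $s_it_j=-1$, and
\[
\frac18|V|^2\ \ge\sum_{s_it_j\neq-1}\frac{|M_{ij}|^2}{1+s_it_j}.
\]
Equality holds if and only if $V$ lies in the span of the $O_{ij}$.
\end{lemma}

\begin{proof}
The map $A\mapsto\frac12(A-JAJ)$ is an orthogonal projection which fixes $V$. Therefore
\[
\langle V,O_{ij}\rangle=\langle V,e_i'e_j^*\rangle=2iM_{ij}
\]
and
\[
\langle O_{ij},O_{kl}\rangle=\langle O_{ij},e_k'e_l^*\rangle=\tfrac12(1+s_it_j)\,\delta_{ik}\delta_{jl}.
\]
In particular $O_{ij}=0$ if $s_it_j=-1$. The rest is Bessel's inequality.
\end{proof}

\begin{theorem}\label{thm:degree}
Every holomorphic subbundle $F\subset\E$ satisfies
\begin{equation}\label{eq:Fineq}
\int_X|V|^2\ge2\pi^2\deg F .
\end{equation}
Equality holds if and only if, almost everywhere,
\[
{\rm(i)}\ \ N=0,\qquad {\rm(ii)}\ \ T'M=MT,\qquad {\rm(iii)}\ \ V\in\operatorname{span}\{O_{ij}\}.
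\]
\end{theorem}

\begin{proof}
Take $G=\arctan$. For $s,t\in[-1,1]$ with $st\ne-1$ we have
\[
G(s)-G(t)=\arctan\frac{s-t}{1+st},\qquad\text{hence}\qquad G[s,t]\le\frac1{1+st},
\]
with equality exactly when $s=t$. Moreover $G[s,t]>0$ for all $s,t$. Lemma \ref{lem:bessel} and Proposition \ref{prop:degree} give
\begin{align*}
\frac18\int_X|V|^2&\ge\int_X\sum_{s_it_j\ne-1}\frac{|M_{ij}|^2}{1+s_it_j}\ \ge\int_X\sum_{i,j}G[s_i,t_j]\,|M_{ij}|^2\\
&=\frac{\pi^2}4\deg F+\int_X\sum_{i,j}G[s_i,t_j]\,|N_{ij}|^2\ \ge\ \frac{\pi^2}4\deg F .
\end{align*}
Equality in the first step is (iii), and in the last step it is (i). Equality in the second step means that $M_{ij}=0$ whenever $s_i\ne t_j$, which is (ii).
\end{proof}

Together with Lemma \ref{lem:HN} and \eqref{eq:bilayer}, this proves \eqref{eq:multi} and \eqref{eq:ineq}.

\begin{remark}
Conjugation by $\diag(c,1)$ with $c>0$ replaces $(V_+,V_-)$ by $(cV_+,c^{-1}V_-)$ and does not change $m(V)$. Optimizing over $c$ turns \eqref{eq:multi} into
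\[
\|V_+\|_{L^2}\|V_-\|_{L^2}\ge\pi^2m(V).
\]
\end{remark}

\section{Optimal potentials and elliptic functions}\label{sec:equality}

We first study the blocks \eqref{eq:Uf}. Write $U_+=U_f$ and $U_-=f^2U_f$ for the two entries of $V_f$. For $|c|=1$, direct computation gives
\begin{equation}\label{eq:rules}
V_{cf}=\begin{pmatrix}0&\bar c\,U_+\\ c\,U_-&0\end{pmatrix},\qquad
V_{1/f}=-\begin{pmatrix}0&U_-\\ U_+&0\end{pmatrix},\qquad
V_{f(c\,\cdot)}(z)=\bar c\,V_f(cz).
\end{equation}
The second rule shows that $V_f$ is real analytic at the poles of $f$ as well. Moreover,
\begin{equation}\label{eq:theta}
\vartheta:=\arctan|f|^2\qquad\text{satisfies}\qquad 2\,\db\vartheta=fU_f .
\end{equation}
If $f$ is non-constant, then $\tan\vartheta=|U_-/U_+|$ off a discrete set. So \eqref{eq:theta} shows that \emph{$V_f$ determines $f$}.

\begin{lemma}\label{lem:block}
The line field $F_f=\C\,(\bar f,i)\subset\C\oplus\C$ satisfies {\rm(i)} and {\rm(ii)}. The only off-diagonal matrix for which it satisfies \eqref{eq:hol} and {\rm(iii)} is $V_f$.
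\end{lemma}

\begin{proof}
Condition (i) holds because $\partial\bar f=0$. Condition (ii) holds because $t_1-s_1=\tr J=0$. Away from the poles of $f$ take
\[
e_1=\frac{(\bar f,i)}{\sqrt{1+|f|^2}},\qquad e_1'=\frac{(i,f)}{\sqrt{1+|f|^2}}.
\]
Then
\begin{equation}\label{eq:O}
O_{11}=\frac1{1+|f|^2}\begin{pmatrix}0&1\\ f^2&0\end{pmatrix},\qquad 2iM_{11}=\frac{2\overline{f'}}{1+|f|^2}.
\end{equation}
Conditions \eqref{eq:hol} and (iii) together say that $V=2iM_{11}O_{11}/|O_{11}|^2$, which is $V_f$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $X$ be a torus or the sphere, with universal cover $\tilde X$. If $F$ gives equality in \eqref{eq:Fineq}, then in suitable parallel unitary frames of $E_+$ and $E_-$ over $\tilde X$,
\begin{equation}\label{eq:split}
V=V_{f_1}\oplus\dots\oplus V_{f_r}\oplus0,
\end{equation}
where the $f_j$ are non-constant meromorphic functions on $\tilde X$. Conversely, if $V$ has the form \eqref{eq:split}, then some holomorphic subbundle over $X$ gives equality in \eqref{eq:Fineq}.
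\end{proposition}

\begin{proof}
Assume (i)--(iii), and work on $\tilde X$, where $E$ is trivial. Locally $F$ is the graph of a matrix function $Z$ over a fixed subspace, and (i) says that $\partial Z=0$. So $F$ is an antiholomorphic map into a Grassmannian, and $\Pi$ is real analytic.

Put $Q=2\Pi-1$ and
\[
R=\tfrac12(JQ+QJ)=T\oplus T'.
\]
Since $J^2=Q^2=1$, the matrix $R$ commutes with $J$ and $Q$. By (i) and (ii) it also commutes with $d\Pi$, and hence with $dR=J\,d\Pi+d\Pi\,J$. Choose a disc $\Omega$ on which the distinct eigenvalues $r_\mu$ of $R$ have constant multiplicities, and let $P_\mu$ be the eigenprojections. For $\mu\ne\nu$,
\[
0=P_\nu\,dR\,P_\mu=(r_\mu-r_\nu)P_\nu\,dP_\mu\,P_\mu .
\]
So the eigenspaces of $R$ are constant on $\Omega$. They are invariant under $J$ and $Q$.

Restrict to one of them, with eigenvalue $t=t(z)$. After shrinking $\Omega$, either $t\equiv\pm1$ or $|t|<1$ throughout. In the first case $Q=\pm J$ is constant. In the second case, in the splitting defined by $J$,
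\[
Q=\begin{pmatrix}t&Y^*\\ Y&-t\end{pmatrix},\qquad Y^*Y=1-t^2,\qquad YY^*=1-t^2 .
\]
Thus this part of $F$ is the graph of the invertible antiholomorphic matrix $Z=Y/(1+t)$, and $Z^*Z$ is scalar. As $Z^*$ is holomorphic, $Z^*\db Z=\db(Z^*Z)$ is scalar too. Hence $Z^{-1}\db Z$ is scalar, and $Z$ is a scalar function times a constant unitary matrix.

It follows that over $\Omega$ the bundle $E$ is an orthogonal sum of constant $J$-invariant subspaces of two kinds. There are planes, on which $F=F_{f_j}$ with $f_j$ non-constant, and there is one subspace on which $\Pi$ is constant. By analyticity this splitting persists on $\tilde X$, and the $f_j$ are meromorphic there. Choose the bases $e_j$, $e_i'$ adapted to it. Then the only non-zero entries of $M$ are the diagonal ones belonging to the planes. Since the $O_{ij}$ are orthogonal, (iii) and Lemma \ref{lem:block} give \eqref{eq:split}.

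Conversely, assume \eqref{eq:split} and put $F=F_{f_1}\oplus\dots\oplus F_{f_r}$. By Lemma \ref{lem:block} it satisfies \eqref{eq:hol} and (i)--(iii) on $\tilde X$. It remains to see that it descends to $X$. The zero block is the common kernel of the matrices $V(z)$, so it and its orthogonal complement are invariant under the holonomy. On that complement, off a discrete set, define
\[
\Theta=\arctan\big((V_-^*V_-)^{1/2}(V_+V_+^*)^{-1/2}\big),\qquad \mathbf f=2V_+^{-1}\db\Theta .
\]
By \eqref{eq:theta}, $\mathbf f=\diag(f_j)$, so $F=\{(\mathbf f^*y,iy)\}$. This construction of $F$ from $V$ commutes with translations and with constant unitary changes of basis in $E_\pm$. Hence $F$ descends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Only the case of equality remains. If equality holds, apply Proposition \ref{prop:split} to a subbundle of degree $m(V)$. If $V$ has the form \eqref{eq:split}, then $\int_X|V|^2=2\pi^2\deg F\le2\pi^2m(V)$ for some $F$, so equality holds in \eqref{eq:multi}.
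\end{proof}

For the rest of this section $\Lambda=\Z+\omega\Z$. By \eqref{eq:rules}, and because $V_f$ determines $f$, the three conditions in \eqref{eq:symf} are equivalent, in the same order, to
\begin{equation}\label{eq:symV}
U_\pm(z+\gamma)=\chi(\gamma)^{\pm1}U_\pm(z),\qquad U_\pm(\omega z)=\omega U_\pm(z),\qquad U_-(z)=U_+(-z).
\end{equation}

\begin{proposition}\label{prop:solve}
Let $f$ be a non-constant meromorphic function satisfying \eqref{eq:symf}, with $d$ poles modulo $\Lambda$. For the potential $U_f$ we have $m(\alpha)=d$ if $\alpha\in2\Z+1$, and $m(\alpha)=0$ for all other $\alpha\in\C$.
\end{proposition}

\begin{proof}
By \eqref{eq:symV}, $D(\alpha)=2D_{\bar z}+\alpha V_f$. So $D(\alpha)u=0$ reads
\[
2\,\db u_1=-i\alpha U_f\,u_2,\qquad 2\,\db u_2=-i\alpha f^2U_f\,u_1 .
\]
Let $\vartheta'=\frac\pi2-\vartheta=\arctan|f|^{-2}$. By \eqref{eq:theta}, two solutions are
\[
u=\begin{pmatrix}f^{-1}\sin\alpha\vartheta\\ i\cos\alpha\vartheta\end{pmatrix},\qquad
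v=\begin{pmatrix}\cos\alpha\vartheta'\\ if\sin\alpha\vartheta'\end{pmatrix},\qquad\text{with}\quad \det(v,u)=i\cos\frac{\pi\alpha}2 .
\]
They are smooth on $\C$, because $\sin\alpha\vartheta$ is a smooth multiple of $|f|^2$ near the zeros of $f$, and $\sin\alpha\vartheta'$ is a smooth multiple of $|f|^{-2}$ near its poles. Under $\Lambda$ they transform by $\bar\chi\rho$ and $\chi\rho$ respectively. So they are holomorphic sections of $\E$ twisted by flat line bundles.

If $\alpha\notin2\Z+1$, then $u$ and $v$ are independent at every point. Thus $\E$ is a sum of two line bundles of degree zero, and $m(\alpha)=0$.

If $\alpha\in2\Z+1$, then $v=\pm fu$. The section $u$ does not vanish where $f$ is finite, and $v$ does not vanish at the poles of $f$. Hence $u$ generates a line subbundle $F\subset\E$ of degree $d$. Any other line subbundle maps non-trivially to $\E/F$, so its degree is at most $-d$. By Lemma \ref{lem:HN}, $m(\alpha)=d$.
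\end{proof}

\begin{lemma}\label{lem:fstar}
The solutions of \eqref{eq:symf} with exactly one pole modulo $\Lambda$ are $\pm f_*$. For every integer $j\equiv1\pmod3$, the function $f_*^{\,j}$ satisfies \eqref{eq:symf} and has $|j|$ poles, and its potential satisfies \eqref{eq:mirror}.
\end{lemma}

\begin{proof}
Recall that $\sigma$ is odd, has simple zeros exactly on $\Lambda$, and satisfies
\[
\sigma(z+\gamma)=\pm e^{\eta_\gamma(z+\gamma/2)}\sigma(z).
\]
Rotational symmetry gives $\eta_\omega=\bar\omega\eta_1$. Legendre's relation $\omega\eta_1-\eta_\omega=2\pi i$ then gives $\eta_\gamma=2\pi\bar\gamma/\sqrt3$. Therefore
\[
\frac{f_*(z+\gamma)}{f_*(z)}=e^{iK\gamma+2\eta_\gamma z_S}=e^{iK(\gamma+\bar\gamma)}=\chi(\gamma)^2=\overline{\chi(\gamma)} .
\]
Clearly $f_*(z)f_*(-z)=1$ and $f_*(0)=1$. Modulo $\Lambda$, the function $f_*$ has a simple pole at $z_S$ and a simple zero at $-z_S$.

The fixed points of $z\mapsto\omega z$ on $\C/\Lambda$ are $0$ and $\pm z_S$. So $f_*(\omega z)/f_*(z)$ is entire, and its modulus is periodic. By Liouville's theorem it equals $1$. This proves \eqref{eq:symf} for $f_*$, and hence for $f=f_*^{\,j}$. Since $\bar\Lambda=\Lambda$ and $\bar z_S=-z_S$, we have $\overline{f(\bar z)}=f(-z)$. Differentiating this identity gives \eqref{eq:mirror} for $U_f$.

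Now let $f$ be any solution of \eqref{eq:symf} with one pole. The pole is a fixed point of the rotation, and it is not $0$ because $f(z)f(-z)=1$. If it were $-z_S$, then $ff_*$ would be a non-zero constant with multiplier $\bar\chi^2\ne1$, which is impossible. So the pole is $z_S$, and $f/f_*$ is the constant $f(0)=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:solve}]
Apply Theorem \ref{thm:multi} to \eqref{eq:bilayer}. By \eqref{eq:rules}, conjugating $V_f$ by a constant diagonal unitary matrix only multiplies $f$ by a unimodular constant. So for magic $\alpha$, equality in \eqref{eq:ineq} holds if and only if $V=V_f$ with $f$ non-constant. By \eqref{eq:symV}, this means that $\alpha U=U_f$ with $f$ as in \eqref{eq:symf}. Proposition \ref{prop:solve} gives the multiplicity.

If $|\alpha|\,\|U\|_{L^2}=\pi$, then $m(\alpha)=1$ and equality holds in \eqref{eq:ineq}. So $f=\pm f_*$ by Lemma \ref{lem:fstar}. Conversely $\pm U_*$ give equality with multiplicity one. Theorem \ref{thm:solve} is Proposition \ref{prop:solve} for $f_*$.
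\end{proof}

\section{Generalizations}\label{sec:general}

\subsection{Zero modes in the plane}
Theorem \ref{thm:degree} also counts the zero modes of a localized coupling. Let $V$ be a matrix function on $\C$ with $JVJ=-V$ and
\begin{equation}\label{eq:decay}
\int_\C|V|^p(1+|z|^2)^{p-2}<\infty\qquad\text{for some }p>2 .
\end{equation}
Let $n(V)$ be the dimension of the space of solutions $u\in H^1_{\rm loc}(\C)$ of $D_Vu=0$ that tend to zero at infinity.

\begin{theorem}
We have $\int_\C|V|^2\ge2\pi^2n(V)$. Equality holds if and only if $V$ has the form \eqref{eq:split} with rational functions $f_j$.
\end{theorem}

\begin{proof}
Condition \eqref{eq:decay} says that the form $V\,d\bar z$ is of class $L^p$ on the Riemann sphere. It defines a holomorphic bundle $\E$ there. By the removable singularity theorem, applied in a frame from Lemma \ref{lem:frames} at infinity, $n(V)=h^0(\E(-1))$. By Grothendieck's theorem \cite{Gr}, $\E\cong\bigoplus_j\mathcal O(k_j)$. Hence $n(V)$ is the degree of the subbundle $\bigoplus_{k_j>0}\mathcal O(k_j)$. By Riemann--Roch, $\deg F\le h^0(F(-1))\le n(V)$ for every subbundle $F$. Now apply Theorem \ref{thm:degree} and Proposition \ref{prop:split}.
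\end{proof}

The simplest optimal pair comes from $f(z)=z$:
\[
V=\frac2{1+|z|^4}\begin{pmatrix}0&1\\ z^2&0\end{pmatrix},\qquad u=\frac1{\sqrt{1+|z|^4}}\begin{pmatrix}\bar z\\ i\end{pmatrix}.
\]

\subsection{Other norms}
For two layers, other weights $G$ give sharp inequalities for other ways of combining the two tunnelling amplitudes.

\begin{theorem}
Let $1<r<\infty$ and $\frac1r+\frac1q=1$. Under the assumptions of Theorem \ref{thm:main},
\[
|\alpha|^2\int_{\C/\Lambda}\big(|U(z)|^r+|U(-z)|^r\big)^{2/r}\ \ge\ 4\pi\,m(\alpha)\int_0^1\frac{d\tau}{\big(\tau^q+(1-\tau)^q\big)^{2/q}} .
\]
Equality holds for $\alpha U=2\overline{f'}/(1+|f|^{2q})$, with $f$ as in Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
Let $F$ be a subbundle of degree $m(\alpha)$. It has rank one, and $s_1=t_1=t$. Put $\tau=(1+t)/2$. By \eqref{eq:O}, which holds for $O_{11}$ at any line, the entries of $O_{11}$ have moduli $1-\tau$ and $\tau$. So H\"older's inequality gives
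\[
2|M|=|\langle V,O_{11}\rangle|\le\big(|V_+|^r+|V_-|^r\big)^{1/r}\big(\tau^q+(1-\tau)^q\big)^{1/q}.
\]
The inequality follows from \eqref{eq:degree} with $G'(t)=(\tau^q+(1-\tau)^q)^{-2/q}$.

The stated potential is bounded and satisfies \eqref{eq:symU}, and \eqref{eq:symf} gives $V_-=f^2|f|^{2q-4}V_+$. By \eqref{eq:O}, the line field $F_f$ satisfies \eqref{eq:hol}, so it is holomorphic by Lemma \ref{lem:frames}. It has $N=0$ and gives equality in H\"older's inequality. Hence equality holds with $\deg F_f$ in place of $m(\alpha)$. Since $\deg F_f\le m(\alpha)$, the two numbers agree.
\end{proof}

\section{Counting magic parameters}\label{sec:question}

Conjugation by $J$ shows that $m(-\alpha)=m(\alpha)$. So Theorem \ref{thm:main} bounds the total multiplicity of one pair $\pm\alpha$. We do not know whether the same bound holds for all pairs together.

\medskip
\noindent\emph{Question.} Is it true that, for every $U$ satisfying \eqref{eq:symU} and every $R>0$,
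\[
\sum_{|\alpha|\le R}m(\alpha)\ \le\ \frac{2R^2}{\pi^2}\int_{\C/\Lambda}|U|^2\ ?
\]

\medskip
Equality would hold for $U_*$ and $R=1$. Our argument does not decide this, because different values of $\alpha$ define different holomorphic structures.

\appendix
\section{Non-smooth potentials}

Both lemmas are standard. Throughout, $p>2$.

\begin{lemma}\label{lem:frames}
Near each point there is an invertible matrix function $\Phi\in W^{1,p}$ with $D_V\Phi=0$. These frames define a holomorphic bundle $\E$ whose local holomorphic sections are the $H^1$ solutions of $D_Vu=0$. Its holomorphic subbundles are exactly the subbundles of class $W^{1,p}$ that satisfy \eqref{eq:hol}.
\end{lemma}

\begin{proof}
On a disc $B$ of radius $\delta$, the Cauchy transform $\mathcal Cg(z)=\frac1\pi\int_B\frac{g(w)}{z-w}$ maps $L^p(B)$ to $W^{1,p}(B)$. It satisfies $\db\mathcal Cg=g$ and $\|\mathcal Cg\|_\infty\le c\,\delta^{1-2/p}\|g\|_p$. For small $\delta$, the equation $\Phi=1-\frac i2\mathcal C(V\Phi)$ therefore has a continuous solution close to the identity, and $\Phi\in W^{1,p}$.

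Multiplication by $\Phi^{\pm1}$ preserves $H^1$, and $D_V(\Phi w)=2\Phi D_{\bar z}w$. By Weyl's lemma, $D_Vu=0$ if and only if $\Phi^{-1}u$ is holomorphic. In particular the transition matrices are holomorphic. In the frame $\Phi$, a subbundle of class $W^{1,p}$ is locally the graph of a matrix $Z\in W^{1,p}$, and \eqref{eq:hol} is equivalent to $\db Z=0$.
\end{proof}

\begin{lemma}\label{lem:approx}
An orthogonal projection $\Pi$ of class $W^{1,p}$ is the limit, uniformly and in $W^{1,p}$, of smooth orthogonal projections onto subbundles of the same degree.
\end{lemma}

\begin{proof}
Approximate $\Pi$ in $W^{1,p}$, hence uniformly, by smooth Hermitian sections $A_\nu$ of $\operatorname{End}E$. For large $\nu$, the spectral projections
\[
\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-A_\nu)^{-1}\,d\zeta
\]
are smooth and converge to $\Pi$ in $W^{1,p}$. Uniformly close projections have isomorphic ranges.
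\end{proof}

\end{document}
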